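\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\cleq}{\preccurlyeq}
\newcommand{\Bbar}{\overline{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A short proof of stability with point sources]{A short proof of Lipschitz stability for a hyperbolic inverse problem with point sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Krishnan, Rakesh and Senapati on recovering space and time dependent lower order coefficients of the wave operator from the final time response to finitely many point sources. The activation time of the source is treated as an independent variable, and all the theorems follow from the classical energy identity. The proof also shows that the additional gauge data in their main stability theorem is not needed.
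\end{abstract}

\maketitle

\section{Introduction and main results}

We work with real valued functions of $(x,t)\in\R^3\times\R$ and write $D=(\pa_t,\nabla)$, where $\nabla$ is the gradient in $x$. Fix $T>0$ and let $B=\{|x|<1\}$. A function or vector field is called \emph{admissible} if it is smooth on $\R^3\times\R$ and supported in $\Bbar\times[0,T]$.

Admissible functions $a,c$ and an admissible vector field $b$ determine the operator
\[
\Lc=(\pa_t-a)^2-(\nabla-b)^2+c=\Box-2a\pa_t+2b\cdot\nabla+q,
\]
where $q=c-a_t+\nabla\cdot b+a^2-|b|^2$. For a source location $\xi\notin\Bbar$ and an activation time $\tau\in\R$, consider the IVPs
\begin{align}
\Lc U&=4\pi H(t-\tau)\,\delta(x-\xi), & U&=0\quad\text{for } t<\tau, \label{eq:U}\\
\Lc V&=4\pi \delta(t-\tau)\,\delta(x-\xi), & V&=0\quad\text{for } t<\tau, \label{eq:V}
\end{align}
with $H$ the Heaviside function. The inverse problem is to recover the coefficients from the Cauchy data of $U,V$ on $t=T$, known for all $\tau$ and finitely many $\xi$.

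Krishnan, Rakesh and Senapati proved uniqueness and Lipschitz stability for this problem in \cite{KRS2}, having treated plane wave sources in \cite{KRS1}. They adapted the Bukhgeim--Klibanov method \cite{BK}, using a Carleman estimate with boundary terms from \cite{RS} and a gauge argument from \cite{MPS}. More recently, waves with a time delay were used in \cite{ORS} to prove rigidity of the Minkowski metric, and in \cite{FO}, again with a Carleman estimate, to prove stability for a potential on a Lorentzian manifold. For the simultaneous recovery of $a,b,c$ from point sources we know of no proof other than the one in \cite{KRS2}. Our aim is to give a simpler one. The only PDE result we quote is the well-posedness of the Cauchy problem, stated as Proposition \ref{prop:cauchy}.

We first fix notation. For $x\ne\xi$ put
\begin{gather*}
r=|x-\xi|,\qquad \theta=\frac{x-\xi}{r},\qquad s=t-\tau-r,\qquad Z=\pa_t+\theta\cdot\nabla,\\
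\Tc=Z+\frac1r-(a+\theta\cdot b),\qquad
\alpha(x,t)=\frac1r\exp\int_0^r(a+\theta\cdot b)(x-\rho\theta,t-\rho)\,d\rho .
\end{gather*}
The coefficients can influence only the region $\Gamma=\{(x,t): t\ge0,\ |x|\le1+t\}$. Define
\begin{gather*}
G=\Gamma\cap\{t\le T\},\\
\Omega_\xi=\{(x,t,\tau):(x,t)\in G,\ -1-|\xi|\le\tau\le t-r\},\qquad
\Sigma_\xi=\Omega_\xi\cap\{t=T\}.
\end{gather*}
By the triangle inequality,
\begin{equation}\label{eq:fibre}
-1-|\xi|\le t-r\le 2T+1-|\xi|\qquad\text{on } G.
\end{equation}
The trace of a function $f(x,t,\tau)$ on the wave front $s=0$ is written
\[
f^\flat(x,t)=f(x,t,t-r).
\]
For $x\neq\xi$ the chain rule gives
\begin{equation}\label{eq:chain}
D(f^\flat)=(Df)^\flat+(f_\tau)^\flat\,(1,-\theta),\qquad Z(f^\flat)=(Zf)^\flat .
\end{equation}

The structure of $U$ and $V$ is as follows. Note that the smoothness and the $C^2$ norm refer to all five variables $(x,t,\tau)$.

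\begin{proposition}\label{prop:forward}
Suppose $a,b,q$ are admissible and $d:=|\xi|-1>0$. Then \eqref{eq:U} and \eqref{eq:V} have unique distributional solutions, and
\[
U=(r^{-1}+u)H(s),\qquad V=\alpha\,\delta(s)+vH(s),
\]
where $u(x,t,\tau)$ is smooth on $\{s\ge0\}$ and
\begin{equation}\label{eq:vu}
v=-u_\tau .
\end{equation}
The function $u$ is zero unless $(x,t)\in\Gamma$ and $t\ge\tau+d$. For $x\ne\xi$,
\begin{gather}
\Lc(r^{-1}+u)=0,\qquad \Lc v=0\qquad\text{on }\{s\ge0\},\label{eq:pde}\\
r^{-1}+u^\flat=\alpha,\qquad \Tc\alpha=0,\qquad 2\Tc v^\flat=-\Lc\alpha.\label{eq:front}
\end{gather}
If $\mu:=\|[a,b,q]\|_{C^{13}}\le M$ and $d\ge d_0>0$, then
\begin{equation}\label{eq:apriori}
\|u\|_{C^2(\Omega_\xi)}\le C\mu/d,\qquad \|\log(r\alpha)\|_{C^1(G)}\le C,
\end{equation}
with $C$ determined by $T$, $M$ and $d_0$.
\end{proposition}

Let $I_\xi=[-1-|\xi|,\,T+1-|\xi|]$ and $H_{\xi,\tau}=\{x:|x-\xi|\le T-\tau\}$. We measure the data in the norms
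\[
\|f\|_{k,\xi}=\Big(\int_{I_\xi}\|f(\cdot,T,\tau)\|^2_{W^{k,2}(H_{\xi,\tau})}\,d\tau\Big)^{1/2}.
\]
These are the norms in which the estimates of \cite{KRS2} are proved. The theorem statements there are printed without the squares under the $\tau$ integrals. The Appendix shows that they must be read with the squares, since they fail otherwise.

An acute accent marks the objects belonging to a second admissible set of coefficients, and a bar marks a difference, as in $\bar u=u-\acute u$. A subscript $i$ refers to the source $\xi_i$. The symbol $\cleq$ means $\le$ up to a constant determined by $T$, $M$ and the source locations. Unless a domain is shown, $L^2$ means $L^2(\R^3\times[0,T])$.

When $a,b$ are known, one source determines $q$.

\begin{theorem}[Stability for $q$]\label{thm:q}
Suppose $\xi\notin\Bbar$ and $a,b,q,\acute q$ are admissible, with $C^{13}$ norms at most $M$. If $\acute a=a$ and $\acute b=b$, then
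\[
\|\bar q\|_{L^2}\cleq\|\bar v\|_{1,\xi}+\|\bar v_t\|_{0,\xi}.
\]
\end{theorem}

The other results use four sources, placed as in \cite{KRS2}.

\begin{defn}
Points $\xi_1,\dots,\xi_4\notin\rho\Bbar$ are \emph{diverse} with respect to $\rho B$ if the $4\times4$ matrix with rows $(1,\theta_i(x))$ has an inverse which is bounded uniformly for $x\in\rho\Bbar$.
\end{defn}

\begin{theorem}[Stability for $a,b$]\label{thm:ab}
Suppose $\xi_1,\dots,\xi_4$ are diverse with respect to $B$ and $a,b,\acute a,\acute b,q$ are admissible, with $C^{13}$ norms at most $M$. If $\acute q=q$, then
\[
\|[\bar a,\bar b]\|_{L^2}\cleq\sum_{i=1}^4\big(\|\bar u_i\|_{1,\xi_i}+\|\pa_t\bar u_i\|_{0,\xi_i}\big).
\]
\end{theorem}

When all the coefficients are unknown, one has to allow for the gauge identities
\begin{equation}\label{eq:gauge}
(\pa_t-a-\phi_t)e^\phi f=e^\phi(\pa_t-a)f,\qquad
(\nabla-b-\nabla\phi)e^\phi f=e^\phi(\nabla-b)f .
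\end{equation}
The quantities to be recovered are then $c$ and $d\eta$, where $\eta=a\,dt+b\cdot dx$.

\begin{theorem}[Uniqueness for $d\eta$ and $c$]\label{thm:unique}
Suppose $\xi_1,\dots,\xi_4$ are diverse with respect to $(T+1)B$ and $a,b,c,\acute a,\acute b,\acute c$ are admissible. If
\[
[\bar u_i,\pa_t\bar u_i](x,T,\tau)=0\qquad\text{for }\tau\in I_{\xi_i},\ x\in H_{\xi_i,\tau},\ i=1,\dots,4,
\]
then $d\eta=d\acute\eta$ and $c=\acute c$.
\end{theorem}

The main result is the corresponding stability estimate.

\begin{theorem}[Stability for $d\eta$ and $c$]\label{thm:main}
Suppose $\xi_1,\dots,\xi_4$ are diverse with respect to $(T+1)B$ and $a,b,c,\acute a,\acute b,\acute c$ are admissible, with $C^{14}$ norms at most $M$. Then
\[
\|[d\eta-d\acute\eta,\,c-\acute c]\|_{L^2}\cleq
\sum_{i=1}^4\big(\|\bar u_i\|_{2,\xi_i}+\|\pa_t\bar u_i\|_{1,\xi_i}
+\|\bar v_i\|_{1,\xi_i}+\|\pa_t\bar v_i\|_{0,\xi_i}\big).
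\]
\end{theorem}

These four theorems contain Theorems 1.3, 1.5, 1.6 and 1.7 of \cite{KRS2}, where the stability results assume bounds on $19$ to $22$ derivatives. The uniqueness theorem there also assumes equality of the $v$ data for one source and two integral conditions on $\bar a,\bar b$. The main estimate there has further terms on the right, namely the norm of $\pa_t^2\bar u_i$ and the norms of $\bar\psi,\bar\psi_t,\bar\psi_{tt}$ on $t=T$, where
\begin{equation}\label{eq:psi}
\Box\psi=c-a_t+\nabla\cdot b,\qquad \psi=0\quad\text{for }t<0 .
\end{equation}
Whether stability holds without the $\psi$ data was left open in \cite{KRS2}. Theorem \ref{thm:main} shows that it does.

Several ideas in our proof come from \cite{KRS1,KRS2}: reading the coefficients from the traces on the wave fronts, integrating over $\tau$ with an exponential weight in $t$, and using a gauge in which $c=a_t-\nabla\cdot b$. The simplification has three sources.
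\begin{itemize}
\item The relation $V=-U_\tau$ is noted in \cite{KRS1,KRS2} but not used. It gives \eqref{eq:vu}, so by \eqref{eq:chain} the full gradient of $u^\flat$ is a combination of the traces of $Du$ and $v$. Hence all first derivatives of the coefficients are estimated at once. In \cite{KRS2} the tangential derivatives come from commuting $\Lc$ with vector fields tangent to the cone, and the transversal one from a second transport equation and a decomposition of $\Lc\alpha$ involving the spherical Laplacian. None of these steps occurs in the proof of Theorem \ref{thm:main}.
\item We solve for the gauge backward from $t=T$, so it does not change the data. Uniqueness then follows from stability and needs no gauge argument of its own.
\item The Carleman estimate is replaced by the next proposition, which is proved in Section \ref{sec:energy} directly from the energy identity. Energy arguments have long been used for hyperbolic inverse problems; see, for example, \cite{RSa}.
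\end{itemize}

\begin{proposition}\label{prop:energy}
Let $\xi_1,\dots,\xi_n\in\R^3$, let $g(x,t)$ be continuous on $G$, and let $f_i$ be a vector valued $C^2$ function on $\Omega_{\xi_i}$. Suppose there is a $K>0$ such that, for $x\notin\{\xi_1,\dots,\xi_n\}$,
\begin{align}
|\Box f_i|^2&\le K\big(|f_i|^2+|Df_i|^2+g^2\big) &&\text{on }\Omega_{\xi_i},\quad i=1,\dots,n,\label{eq:H1}\\
g^2&\le K\sum_{i=1}^n\big(|f_i^\flat|^2+|Z_if_i^\flat|^2\big)&&\text{on }G.\label{eq:H2}
\end{align}
Then, with $C$ determined by $n$, $K$ and $T$,
\[
\int_G g^2\,dx\,dt\le C\sum_{i=1}^n\int_{\Sigma_{\xi_i}}\big(|f_i|^2+|Df_i|^2\big)\,dx\,d\tau .
\]
\end{proposition}

To pass from $\Sigma_\xi$ to the data norms, note that if $\tau>T+1-|\xi|$ then $u$ vanishes near $t=T$, by Proposition \ref{prop:forward}. So, for any derivative $\pa^\gamma$ in $(x,t,\tau)$,
\begin{equation}\label{eq:data}
\|\pa^\gamma\bar u\|_{L^2(\Sigma_\xi)}\le\|\pa^\gamma\bar u\|_{0,\xi}.
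\end{equation}

Sections \ref{sec:q}--\ref{sec:main} derive the theorems from the two propositions, which are proved in Sections \ref{sec:forward} and \ref{sec:energy}. The proof of the main theorem consists of Sections \ref{sec:main}--\ref{sec:energy} only.

\section{Proof of Theorem \ref{thm:q}}\label{sec:q}

Here $\acute\alpha=\alpha$ and $\acute\Tc=\Tc$, so \eqref{eq:pde} and \eqref{eq:front} give
\[
\Lc\bar v=-\bar q\,\acute v,\qquad 2\Tc\bar v^\flat=-\bar q\,\alpha .
\]
Take $n=1$, $f_1=\bar v$ and $g=|\bar q|$. The first equation gives \eqref{eq:H1}, because $\acute v=-\acute u_\tau$ is bounded by \eqref{eq:apriori}. The second gives \eqref{eq:H2} on $\Bbar\times[0,T]$, where $1/r$ and $1/\alpha$ are bounded, and $g=0$ elsewhere. Now apply Proposition \ref{prop:energy} and \eqref{eq:data}. \qed

\section{Proof of Theorem \ref{thm:ab}}

Since $\bar q=0$, for each source \eqref{eq:pde} and \eqref{eq:front} give
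\[
\Lc\bar u_i=2(\bar a\,\pa_t-\bar b\cdot\nabla)(r_i^{-1}+\acute u_i),\qquad
\Tc_i\bar u_i^\flat=(\acute\Tc_i-\Tc_i)\acute\alpha_i=(\bar a+\theta_i\cdot\bar b)\,\acute\alpha_i .
\]
Take $n=4$, $f_i=\bar u_i$ and $g=|[\bar a,\bar b]|$. The function $g$ is supported in $\Bbar\times[0,T]$, where $1/r_i$ and $1/\acute\alpha_i$ are bounded. So the first equation and \eqref{eq:apriori} give \eqref{eq:H1}. By diversity $g\cleq\sum_i|\bar a+\theta_i\cdot\bar b|$, so the second equation gives \eqref{eq:H2}. Now apply Proposition \ref{prop:energy} and \eqref{eq:data}. \qed

\section{Proof of Theorem \ref{thm:unique}}

The set $\{(x,\tau):\tau\in I_{\xi_i},\ x\in H_{\xi_i,\tau}\}$ is the closure of its interior, so we may differentiate the hypothesis in $x$ and $\tau$. By \eqref{eq:vu}, every term on the right of the estimate in Theorem \ref{thm:main} is then zero. The claim follows from that theorem, which we prove next. \qed

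\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Note that $\|[q,\acute q]\|_{C^{13}}\cleq1$, so \eqref{eq:apriori} applies to both sets of coefficients.

\smallskip\noindent\emph{The gauge.}
Let $\phi$ solve the backward problem
\[
\Box\phi=c-a_t+\nabla\cdot b,\qquad \phi=0\quad\text{for }t>T .
\]
The right hand side is admissible. By Proposition \ref{prop:cauchy} for $\Box$, with $t$ replaced by $T-t$, the function $\phi$ is smooth on $\R^3\times\R$ and $\|\phi\|_{C^2(G)}\cleq1$. In particular, $\phi$ vanishes to infinite order on $t=T$. Put $A=(A_0,A')=(a+\phi_t,\,b+\nabla\phi)$. Then
\begin{equation}\label{eq:lorenz}
d\eta=d(A_0\,dt+A'\cdot dx),\qquad c=\pa_tA_0-\nabla\cdot A' .
\end{equation}
Define $\acute\phi$ and $\acute A$ in the same way. Since $d\eta-d\acute\eta$ and $c-\acute c$ are supported in $G$, it suffices to estimate the $L^2(G)$ norm of
\[
g=|\bar A|+|D\bar A| .
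\]

Let $\xi$ be one of the four sources. On $G$ we have $r\ge|\xi|-T-1>0$, so
\[
w=e^\phi(r^{-1}+u)
\]
is smooth on $\Omega_\xi$, and $w^\flat=e^\phi\alpha>0$. By \eqref{eq:apriori},
\begin{equation}\label{eq:bounds}
\|[A,\acute A]\|_{C^1(G)}+\|\acute w\|_{C^2(\Omega_\xi)}+\|1/\acute w^\flat\|_{C^1(G)}\cleq1 .
\end{equation}
By \eqref{eq:pde} and \eqref{eq:gauge}, $w$ is annihilated by $(\pa_t-A_0)^2-(\nabla-A')^2+c$. When this operator is expanded, the derivatives of $A$ cancel against $c$, by \eqref{eq:lorenz}. Writing $\la X,Y\ra=X_0Y_0-X'\cdot Y'$ and $\ell=(1,\theta)$, and using $\Tc\alpha=0$ for the second equation, we obtain
\begin{equation}\label{eq:w}
\Box w=2\la A,Dw\ra-\la A,A\ra w,\qquad (Z+r^{-1})w^\flat=(\ell\cdot A)\,w^\flat .
\end{equation}
We apply Proposition \ref{prop:energy} to $g$ and the four functions
\[
f_i=(\bar w_i,\ D\bar w_i,\ \pa_\tau\bar w_i).
\]

\smallskip\noindent\emph{Verification of \eqref{eq:H1}.}
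Subtracting the two versions of the first equation in \eqref{eq:w},
\[
\Box\bar w=2\la A,D\bar w\ra-\la A,A\ra\bar w+\la\bar A,\ 2D\acute w-(A+\acute A)\acute w\ra .
\]
The coefficients of $D\bar w$, $\bar w$ and $\bar A$ are bounded in $C^1(\Omega_\xi)$, by \eqref{eq:bounds}. This equation and its first derivatives in $x$, $t$ and $\tau$ therefore give $|\Box f|\cleq|f|+|Df|+g$.

\smallskip\noindent\emph{Verification of \eqref{eq:H2}.}
Subtracting the two versions of the second equation in \eqref{eq:w},
\[
\ell\cdot\bar A=\frac{Z\bar w^\flat+(r^{-1}-\ell\cdot A)\,\bar w^\flat}{\acute w^\flat}.
\]
Since $G\subset(T+1)\Bbar\times[0,T]$, the matrix with rows $\ell_1,\dots,\ell_4$ has a smooth inverse on $G$. So, by \eqref{eq:bounds}, $\bar A$ is a linear combination of the functions $Z_i\bar w_i^\flat$ and $\bar w_i^\flat$ with coefficients bounded in $C^1(G)$. Differentiate this relation once. The commutator of $D$ and $Z_i$ is a first order operator with bounded coefficients, hence
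\[
g\cleq\sum_{i=1}^4\big(|\bar w_i^\flat|+|D(\bar w_i^\flat)|+|Z_iD(\bar w_i^\flat)|\big).
\]
By \eqref{eq:chain}, $D(\bar w_i^\flat)=(D\bar w_i)^\flat+(\pa_\tau\bar w_i)^\flat(1,-\theta_i)$. Since $Z_i\theta_i=0$, it follows that
\[
|D(\bar w_i^\flat)|\cleq|f_i^\flat|,\qquad |Z_iD(\bar w_i^\flat)|\cleq|Z_if_i^\flat| ,
\]
and \eqref{eq:H2} holds.

\smallskip\noindent\emph{The data.}
As $\phi$ and $\acute\phi$ vanish to infinite order on $t=T$, the functions $\bar w_i$ and $\bar u_i$ agree on $\Sigma_{\xi_i}$ together with all their derivatives. Thus Proposition \ref{prop:energy} and \eqref{eq:vu} give
\[
\|g\|_{L^2(G)}\cleq\sum_{i=1}^4\|[\bar u_i,D\bar u_i,D^2\bar u_i,\bar v_i,D\bar v_i]\|_{L^2(\Sigma_{\xi_i})}.
\]
Admissible coefficients vanish on $t=T$, so $\pa_t^2\bar u_i=\Delta\bar u_i$ on $\Sigma_{\xi_i}$ by \eqref{eq:pde}. The theorem now follows from \eqref{eq:data}. \qed

\section{The forward problems}\label{sec:forward}

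We prove Proposition \ref{prop:forward} with the classical progressing wave expansion, as in \cite{KRS2}, keeping track of the dependence on $\tau$. We use the following standard result.

\begin{proposition}\label{prop:cauchy}
Suppose $a,b,q$ are admissible. A distribution $R$ which solves $\Lc R=0$ and vanishes on some half space $t<t_0$ is zero. If $m\ge1$ and $F\in C^m(\R^3\times\R)$ is supported in $\Gamma$, then $\Lc R=F$ has a solution $R\in C^{m-1}(\R^3\times\R)$ supported in the union of the solid forward light cones with vertices in the support of $F$. For every $T'>0$,
\[
\|R\|_{C^{m-1}(\{t\le T'\})}\le C\|F\|_{C^m(\{t\le T'\})},
\]
with $C$ determined by $m$, $T'$ and a bound for $\|[a,b,q]\|_{C^m}$.
\end{proposition}

See \cite[Chapter I]{So} for existence and energy estimates, and \cite[Chapter 3]{BGP} for supports and uniqueness among distributions. The displayed bound is the energy estimate for the derivatives of $R$ of order at most $m+1$, followed by the embedding of $W^{2,2}(\R^3)$ in the bounded continuous functions.

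\begin{proof}[Proof of Proposition \ref{prop:forward}]
Uniqueness is contained in Proposition \ref{prop:cauchy}. Let $S=\Gamma\cap\{r\ge d\}$, which contains $\Bbar\times[0,T]$. For smooth $h$ supported in $S$, put
\[
\Ic h(x,t)=\int_0^rh(x-\rho\theta,t-\rho)\,d\rho .
\]
An outgoing ray $r\mapsto(\xi+r\theta,t_0+r)$ which enters $S$ stays in $S$, and $Z$ is differentiation along these rays. So $\Ic h$ is smooth, supported in $S$, and $Z\Ic h=h$.

Since $\log(r\alpha)=\Ic(a+\theta\cdot b)$, we have $\Tc\alpha=0$ and hence $\Tc(\alpha h)=\alpha Zh$. The functions $\alpha-r^{-1}$ and
\[
\Lc\alpha=\Lc(\alpha-r^{-1})+(\Lc-\Box)r^{-1},
\]
computed for $x\ne\xi$ and extended by zero to $x=\xi$, are smooth and supported in $S$. Define
\[
\alpha_0=\alpha,\qquad \alpha_{k+1}=-\tfrac12\,\alpha\,\Ic(\alpha^{-1}\Lc\alpha_k),\quad k\geq 0.
\]
Then $2\Tc\alpha_{k+1}=-\Lc\alpha_k$. For $k\ge1$ the $\alpha_k$ are smooth and supported in $S$, and no $\alpha_k$ depends on $\tau$.

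For a distribution $\Phi$ on $\R$ and a smooth $h$, the product rule gives
\[
\Lc\big(h\,\Phi(s)\big)=2(\Tc h)\,\Phi'(s)+(\Lc h)\,\Phi(s),\qquad x\ne\xi .
\]
Let $N\ge4$ and $U_N=\sum_{k=0}^N\alpha_ks_+^k/k!$, where $s_+^0=H(s)$. For $x\neq\xi$ the sum for $\Lc U_N$ telescopes. For $r<d$ we have $\Lc=\Box$ and $U_N=H(s)/r$, the free solution of \eqref{eq:U}. Therefore
\[
\Lc U_N=4\pi H(t-\tau)\delta(x-\xi)+F_N,\qquad F_N=(\Lc\alpha_N)\,s_+^N/N! .
\]
Let $R_N$ be the solution of $\Lc R_N=-F_N$ given by Proposition \ref{prop:cauchy}. The set
\[
\{(x,t)\in\Gamma:\ t\ge\tau+\max(r,d)\}
\]
contains the support of $F_N$ and the forward cone of each of its points, so it contains the support of $R_N$. Thus $U=U_N+R_N$ solves \eqref{eq:U}. It has the stated form and support, with
\begin{equation}\label{eq:udef}
u=\alpha-r^{-1}+\sum_{k=1}^N\alpha_k\frac{s^k}{k!}+R_N,\qquad s\ge0 .
\end{equation}

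The function $F_N$ is $C^{N-1}$ in $(x,t,\tau)$. So, for $0\le j\le N-2$ and any $T'$, the map $\tau\mapsto F_N$ is $C^j$ with values in $C^{N-1-j}(\{t\le T'\})$. The solution operator of Proposition \ref{prop:cauchy} is linear, bounded and independent of $\tau$. Hence $\tau\mapsto R_N$ is $C^j$ with values in $C^{N-2-j}(\{t\le T'\})$, so $R_N$ is $C^{N-2}$ in $(x,t,\tau)$. By uniqueness $u$ does not depend on $N$, so $u$ is smooth on $\{s\ge0\}$.

Since $R_N=0$ for $s<0$, both $R_N$ and $\pa_\tau R_N$ vanish on $s=0$, and \eqref{eq:udef} gives $u^\flat=\alpha-r^{-1}$ and $(u_\tau)^\flat=-\alpha_1$. Differentiating \eqref{eq:U} in $\tau$ shows that \eqref{eq:V} is solved by
\[
V=-\pa_\tau U=\alpha\,\delta(s)-u_\tau H(s).
\]
This proves \eqref{eq:vu} and \eqref{eq:front}. Restricting \eqref{eq:U} and \eqref{eq:V} to $s>0$, $x\ne\xi$ gives \eqref{eq:pde}.

It remains to prove \eqref{eq:apriori}. Write $|h|_m$ for the $C^m$ norm in $(x,t)$ over $t\le T$, and let $C$ depend only on $T,M,d_0$. For $m\le13$ we have $|\Ic h|_m\le C|h|_m$, because the integrand vanishes for $\rho>T$ and near $\rho=r$, and the derivatives of $\theta$ are bounded on $S$. Hence $|\log(r\alpha)|_{13}\le C\mu$. On $S\cap G$ we have $d\le r\le d+T+2$, so there $r^{-1},\alpha$ have $C^{13}$ norms at most $C/d$ and $\alpha^{-1}$ has $C^{13}$ norm at most $Cd$. Each step of the recursion loses two derivatives, so
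\[
|\alpha-r^{-1}|_{13}+\sum_{k=1}^4|\alpha_k|_{13-2k}+|\Lc\alpha_4|_3\le C\mu/d .
\]
For $(x,t)\in S\cap G$ and $-1\le\tau+|\xi|\le2T+1$, the function $s$ and its derivatives of order at most $3$ are bounded by $C$. For such $\tau$, Proposition \ref{prop:cauchy} gives
\[
|\pa_\tau^jR_4|_{2-j}\le C|\pa_\tau^jF_4|_{3-j}\le C\mu/d,\qquad j=0,1,2 .
\]
By \eqref{eq:fibre} this range of $\tau$ covers $\Omega_\xi$, and \eqref{eq:apriori} follows from \eqref{eq:udef} with $N=4$.
\end{proof}

\section{Proof of Proposition \ref{prop:energy}}\label{sec:energy}

For a function $f$ with components $f^\nu$, define the energy density and flux
\[
E=|f|^2+|Df|^2,\qquad Y=2\sum_\nu f^\nu_t\,\nabla f^\nu .
\]
Then $|Y|\le E$ and
\[
\pa_tE-\nabla\cdot Y=2f_t\cdot(\Box f+f),\qquad E+\theta\cdot Y\ge|f|^2+|Zf|^2 .
\]
Let $E_i,Y_i$ correspond to $f_i$, and define on $G$
\[
P=\sum_{i=1}^n\int_{-1-|\xi_i|}^{t-r_i}E_i\,d\tau,\qquad
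J=\sum_{i=1}^n\int_{-1-|\xi_i|}^{t-r_i}Y_i\,d\tau .
\]
By \eqref{eq:fibre}, each interval of integration has length between $0$ and $2T+2$. The functions $P,J$ are Lipschitz and $|J|\le P$. Away from the lines $x=\xi_i$, differentiating the integrals gives
\[
\pa_tP-\nabla\cdot J=\sum_{i=1}^n(E_i+\theta_i\cdot Y_i)^\flat
+\sum_{i=1}^n\int_{-1-|\xi_i|}^{t-r_i}2\,\pa_tf_i\cdot(\Box f_i+f_i)\,d\tau .
\]
By \eqref{eq:chain} and \eqref{eq:H2}, the first sum is at least $g^2/K$. By \eqref{eq:H1}, for any $\ep>0$,
\[
|2\,\pa_tf_i\cdot(\Box f_i+f_i)|\le(1+\ep^{-1})E_i+\ep|\Box f_i|^2\le\sigma E_i+\ep Kg^2,
\]
where $\sigma=1+\ep^{-1}+\ep K$. Choose $\ep$ so that $n(2T+2)\ep K=1/(2K)$. Then
\[
\pa_t(e^{\sigma t}P)-\nabla\cdot(e^{\sigma t}J)\ge\frac{e^{\sigma t}g^2}{2K}\qquad\text{almost everywhere on }G .
\]
Integrate over $G$ and use the divergence theorem. The boundary integrand is $-P$ on $t=0$ and $-e^{\sigma t}(P+J\cdot x/|x|)/\sqrt2$ on $|x|=1+t$. Both are nonpositive, so
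\[
\int_Gg^2\,dx\,dt\le2Ke^{\sigma T}\int_{|x|\le1+T}P(x,T)\,dx
=2Ke^{\sigma T}\sum_{i=1}^n\int_{\Sigma_{\xi_i}}E_i\,dx\,d\tau ,
\]
which is the required estimate. \qed

\section{Appendix}

This section is not used in the proofs. It shows that Theorems \ref{thm:q}, \ref{thm:ab} and \ref{thm:main} fail if the $L^2$ norm in $\tau$ is replaced by the $L^1$ norm, even with the stronger a priori bounds and the additional data terms of \cite{KRS2}.

Fix a nonzero $h\in C_c^\infty(B\times(0,1))$. For $0<\ep<\min(T,1/2)$ put
\[
x'=x/\ep,\qquad t'=1+(t-T)/\ep,\qquad \tau'=1+(\tau-T)/\ep .
\]
Let $b$ and all the accented coefficients be zero. For $0<\lambda\le1$ consider the two cases
\[
\text{(i)}\quad a=0,\ \ q=\lambda\ep^{-2}h(x',t');\qquad\qquad
\text{(ii)}\quad a=\lambda\ep^{-1}h(x',t'),\ \ q=0 .
\]
For fixed $\ep$, any prescribed $C^m$ bound holds once $\lambda$ is small.

In the primed variables the final time is $1$, the source is $\xi'=\xi/\ep$, the nonzero coefficient is $\lambda h$, and $u=\ep^{-1}u'$. Since $|\xi'|-1\ge1/(2\ep)$, \eqref{eq:apriori} gives $\|u'\|_{C^2(\Omega_{\xi'})}\le C\lambda\ep$, with $C$ depending only on $h$. The condition $-1\le\tau'+|\xi'|\le2$ describes a $\tau$ interval of length $3\ep$. For these $\tau$, on $t=T$, the derivatives of $u$ of order $k\le2$ are $O(\lambda\ep^{-k})$ and vanish for $|x|>2\ep$. For all other $\tau$ the cone $s=0$ misses the support of the coefficients. Then $V=\delta(s)/r$ in both cases and $U=H(s)/r$ in case (ii), so $v=0$, and $u=0$ in case (ii).

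Counting $v=-u_\tau$ as one derivative of $u$, each data term used below which involves at most $k$ derivatives of $u$ therefore has $L^1$ norm in $\tau$ of size $O(\lambda\ep^{5/2-k})$. The two sides of the estimates compare as follows.
\[
\begin{array}{c|c|c|c}
\text{Theorem}&\text{case}&\text{left side}&u,v\text{ data in }L^1(d\tau)\\ \hline
\text{\ref{thm:q}}&\text{(i)}&\|q\|_{L^2}=\lambda\|h\|_{L^2(\R^4)}&O(\lambda\ep^{1/2})\\
\text{\ref{thm:ab}}&\text{(ii)}&\|a\|_{L^2}=\lambda\ep\|h\|_{L^2(\R^4)}&O(\lambda\ep^{3/2})\\
\text{\ref{thm:main}}&\text{(ii)}&\ge\|\nabla a\|_{L^2}=\lambda\|\nabla h\|_{L^2(\R^4)}&O(\lambda\ep^{1/2})
\end{array}
\]
In case (ii) equation \eqref{eq:psi} reads $\Box\psi=-a^2$, so the $\psi$ terms are at most $C_\ep\lambda^2$. Dividing by $\lambda$ and letting first $\lambda\to0$ and then $\ep\to0$ contradicts each of the three $L^1$ estimates.

\end{document}
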